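\documentclass[12pt]{amsart}

\usepackage{amsfonts,amsthm,amsmath,amssymb}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}[definition]{Remark}

\theoremstyle{plain}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}

\def\H{{\mathbf H}}
\def\F{{\mathcal F}}
\def\R{{\mathbf R}}
\def\Q{{\mathbf Q}}
\def\Z{{\mathbf Z}}
\def\B{{\mathcal B}}
\def\X{{\mathcal X}}
\def\Y{{\mathcal Y}}
\def\g{{\mathfrak g}}
\def\uu{{\mathfrak u}}

\begin{document}

\title{Positive circles and shears}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every simple Lie group with a positive structure, we parametrize
the continuous, the quasisymmetric and the symmetric positive circles
in its flag manifold, and we recognize the last two classes from their
coordinates on the Farey tesselation. For a split group of rank $r$,
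the universal higher Teichm\"uller space is the $r$-th power of the
universal Teichm\"uller space.
\end{abstract}

\maketitle

\section{Introduction}

Higher Teichm\"uller theory replaces homeomorphisms of the circle
$\hat{\R}=\R\cup\{\infty\}$ by {\it positive circles}, which are
continuous positive maps from $\hat{\R}$ to a flag manifold $\B$ of a
simple Lie group $G$. Guichard and Wienhard \cite{GW} classified the
groups which have a positive structure. They are the split groups
\cite{Lu}, the Hermitian groups of tube type, the groups $SO(p,q)$ and
an exceptional family. Universal higher Teichm\"uller spaces of
quasisymmetric circles were introduced by Labourie and Toulisse
\cite{LT} for $SO(2,n)$, and by Riestenberg and Smillie \cite{RS} for
$PGL_d(\R )$.

\vskip .2 cm

Shears on the Farey tesselation $\F$ describe all order preserving maps
of its vertex set $\hat{\Q}$ into the circle (Penner \cite{Pe}).
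\v Sari\'c \cite{S1} determined which shears give homeomorphisms,
quasisymmetric maps and symmetric maps (see \cite{FH}, \cite{S2} for
corrections). Fock and Goncharov \cite{FG} extended Penner's
coordinates to positive maps $\hat{\Q}\to\B$ for split groups. As far
as we know, the coordinates of quasisymmetric circles had not been
identified for any of the higher rank theories. We identify them for
all positive structures at once. The solution rests on a structure
theorem: a positive circle is the same thing as an increasing curve in
an ordered vector space.

\vskip .2 cm

We give the main definitions here and the details in Section 2. A
positive structure comes with a set $\Theta$ of simple roots and two
transverse flags $E_+,E_-$. The unipotent radical $U$ of the stabilizer
of $E_+$ acts simply transitively on the flags transverse to $E_+$. Let
$$\pi :U\to V=\bigoplus_{\alpha\in\Theta}\uu_{\alpha}$$
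be its abelianization. The space $V$ contains an open convex cone $C$
which is a product of cones in the $\uu_\alpha$. We write $a\leq b$ if
$b-a\in\overline{C}$. We fix $e\in C$, and we write $a_n\to\infty$ if
for each $R$ we have $a_n\geq Re$ for all large $n$. Let $L^+$ be the
group of elements of $G$ which fix $E_+,E_-$ and preserve $C$.

\vskip .2 cm

A positive circle $\xi$ can be moved by $G$ so that $\xi (\infty )=E_+$
and $\xi (x)=v(x)E_-$, where $h=\pi\circ v$ has increments
$h[x,y]=h(y)-h(x)$ in $C$ for $x<y$. The map $h:\R\to V$ is defined up
to translations and $L^+$. A {\it cone curve} is a continuous map
$h:\R\to V$ with increments in $C$ such that $h(x)\to\infty$ and
$-h(-x)\to\infty$ as $x\to +\infty$. It is $M$-{\it quasisymmetric} if
\begin{equation}\label{qs}
\frac{1}{M}\,h[x-t,x]\leq h[x,x+t]\leq M\,h[x-t,x]
\end{equation}
for all $x\in\R$ and $t>0$. It is {\it symmetric} if, in addition, the
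best constant in (\ref{qs}) tends to $1$ as $x+it$ leaves the compact
subsets of the upper half-plane $\H$.

\vskip .2 cm

A quadruple in $\hat{\R}$ is {\it harmonic} if it is the image of
$(-1,0,1,\infty )$ under $PGL_2(\R )$. A positive circle $\xi$ is {\it
quasisymmetric} if the canonical cross-ratio (\ref{cr}) of $\B$ is
bounded above on the images of harmonic quadruples. It is {\it
symmetric} if for every sequence $\gamma_n\to\infty$ in $PSL_2(\R )$
there are $g_n\in G$ such that $g_n\xi\gamma_n$ converges uniformly to
the {\it principal circle} $\kappa (x)=\exp (xe)E_-$. For
$G=PGL_2(\R )$ these are the classes of \cite{BA} and \cite{GS}. The
{\it universal higher Teichm\"uller space} $T(G)$ is the set of
quasisymmetric positive circles modulo $G$. The limit curve of a
positive representation of a cocompact Fuchsian group \cite{GLW} is
quasisymmetric by cocompactness.

\vskip .2 cm

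\noindent {\bf Theorem A.} {\it For every positive structure, the map
$\xi\mapsto h$ is a bijection from positive circles modulo $G$ onto
cone curves modulo translations and $L^+$. The circle $\xi$ is
quasisymmetric if and only if $h$ is quasisymmetric, and it is
symmetric if and only if $h$ is symmetric.}

\vskip .2 cm

The conditions on $h$ are imposed on each component
$h_\alpha :\R\to\uu_\alpha$ separately. Thus the components can be
prescribed independently of each other, although $U$ is in general not
abelian. For instance, if $3\leq p<q$ then a quasisymmetric circle for
$SO(p,q)$ amounts to $p-2$ quasisymmetric maps of the line and one
quasisymmetric circle for $SO(2,q-p+2)$. For split groups each
$\uu_\alpha$ is a line, and we obtain the following statement. The
convergence in $T(G)$ is defined in Section 5.

\vskip .2 cm

\noindent {\bf Theorem B.} {\it Let $G$ be split of rank $r$ and let
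$\B$ be its full flag manifold. Modulo $G$, the continuous,
quasisymmetric and symmetric positive circles correspond to arbitrary
$r$-tuples of homeomorphisms, quasisymmetric maps and symmetric maps of
$\hat{\R}$ which fix $0$, $1$ and $\infty$. In particular
$$T(G)\cong T(\H )^r,$$
where $T(\H )$ is the universal Teichm\"uller space. A sequence
converges in $T(G)$ if and only if its $r$ components converge in
$T(\H )$.}

\vskip .2 cm

Theorem A singles out the point $\infty$. We now give a criterion
which is local to the triangles and the fans of $\F$. Let
$\xi :\hat{\Q}\to\B$ be a positive map. For $p\in\hat{\Q}$, let $p_n$,
$n\in\Z$, be the neighbors of $p$ in $\F$ in their cyclic order. By
moving $\xi (p)$ to $E_+$ we get maps $v_p$ and $h_p$ as above. The
{\it corner} $(p,p_n,p_{n+1})$ has the {\it horocyclic length}
$$w_n(p)=h_p[p_n,p_{n+1}]\in C.$$
Its {\it shapes} are the $L^+$-conjugates $u$ of
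$v_p(p_n)^{-1}v_p(p_{n+1})$ with $\pi (u)=e$. They lie in the positive
semigroup $U^{>0}$, and they record the image triangle modulo $G$. For
$PGL_2(\R )$ there is only one shape, and $\log (w_n/w_{n-1})$ is the
shear on the edge $(p,p_n)$.

\vskip .2 cm

\noindent {\bf Theorem C.} {\it A positive map $\xi :\hat{\Q}\to\B$
extends to a quasisymmetric positive circle if and only if the shapes
of all corners lie in a compact subset of $U^{>0}$ and there is
$M\geq 1$ such that
\begin{equation}\label{fan}
\frac{1}{M}\sum_{n=m-k}^{m-1}w_n(p)\leq\sum_{n=m}^{m+k-1}w_n(p)\leq
M\sum_{n=m-k}^{m-1}w_n(p)
\end{equation}
for all $p\in\hat{\Q}$, $m\in\Z$ and $k\geq 1$.

\noindent It extends to a symmetric positive circle if and only if each
neighborhood of $\exp (e)$ contains the shapes of all but finitely many
corners, and for each $M>1$ the inequality (\ref{fan}) holds for all
but finitely many $(p,m,k)$.}

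\vskip .2 cm

The main difficulty in Theorem A is to show that the flags obtained by
integrating a cone curve are pairwise transverse. For split groups this
follows from Lusztig's cell decomposition \cite{Lu}. In general, the
derivative of a cone curve can lie in the boundary of the cone of
$\uu_\alpha$ almost everywhere, and then the parametrization of
$U^{>0}$ by open cones in \cite{GW} does not apply. We prove the
following analogue of the theorem of Gantmacher and Krein \cite{GK} on
oscillatory matrices.

\vskip .2 cm

\noindent {\bf Theorem D.} {\it For every positive structure there is
an integer $N$ with the following property. If $u_1,\ldots ,u_N$ lie in
the closure of $U^{>0}$ and $\pi (u_i)\in C$ for each $i$, then
$u_1u_2\cdots u_N\in U^{>0}$.}

\vskip .2 cm

For $PGL_d(\R )$ we make Theorem C explicit. A {\it decoration} of
$\xi$ is a choice, for each $p\in\hat{\Q}$, of a basis
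$f^p_1,\ldots ,f^p_d$ of $\R^d$ with determinant $\pm 1$ whose initial
segments span the flag $\xi (p)$. A corner $(p,x,y)$ has the {\it lambda
lengths}
$$\lambda_{i,j,k}=|\det (f^p_1,\ldots ,f^p_i,f^x_1,\ldots ,f^x_j,
f^y_1,\ldots ,f^y_k)|,\qquad i+j+k=d,$$
of Fock and Goncharov \cite{FG}. For $i,j,k\geq 1$ its triple ratios are
$$T_{i,j,k}=\frac{\lambda_{i+1,j,k-1}\lambda_{i-1,j+1,k}\lambda_{i,j-1,k+1}}
{\lambda_{i+1,j-1,k}\lambda_{i,j+1,k-1}\lambda_{i-1,j,k+1}},$$
and for $1\leq i\leq d-1$ we put
\begin{equation}\label{W}
W^i(p,x,y)=\sum_{j+k=d-i-1}
\frac{\lambda_{i-1,j+1,k+1}\lambda_{i+1,j,k}}
{\lambda_{i,j+1,k}\lambda_{i,j,k+1}}.
\end{equation}

\vskip .2 cm

\noindent {\bf Theorem E.} {\it A decorated positive map from
$\hat{\Q}$ to the flags of $\R^d$ extends to a quasisymmetric circle if
and only if its triple ratios are bounded away from $0$ and $\infty$
and, for some $M$ and every $i$, the numbers
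$w_n(p)=W^i(p,p_n,p_{n+1})$ satisfy (\ref{fan}). This is the case
whenever all lambda lengths are bounded away from $0$ and $\infty$.}

\vskip .2 cm

For $d=2$ the last statement is due to Penner and Sullivan
\cite[Theorem 6.4]{Pe}. Riestenberg and Smillie \cite{RS} note that the
invariants of Labourie and of Fock and Goncharov lead to notions of
quasisymmetry which are a priori different, and they work with a third
notion. We show in Proposition \ref{three} that the three agree.

\vskip .2 cm

Some cases of Theorem A were known. For $PGL_d(\R )$, the description
of continuous positive curves by iterated integrals goes back to the
theory of Chebyshev systems \cite{Z}. For smooth curves and split
groups it is the Miura transformation \cite{DS}. For groups of tube
type $U$ is abelian, and positive circles are the monotone curves of
\cite{BIW}. The statements on quasisymmetry for $PGL_d(\R )$ overlap
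with \cite[Section 7]{RS}, where quasisymmetry is defined through the
ratios of increments of the $h_\alpha$ at all base points. Lemma
\ref{ineq2} below is related to the inequalities behind the collar
lemma of \cite{BGLPW}. The rescaling of fans in the proof of Theorem C
is taken from \cite{S1}, \cite{S2}.

\vskip .2 cm

Our results have two limitations. The product in Theorem B is not
invariant under a change of the point $\infty$, so it does not split
the Hitchin component of a closed surface. Also, Theorem C has no
part for circles which are only continuous; those are parametrized by
Theorem A alone.

\section{Positive maps and their charts}

Let $\g$ be a simple real Lie algebra and let $\Theta$ be a set of
simple restricted roots. We grade $\g =\bigoplus\g_j$ by giving degree
$1$ to the roots in $\Theta$ and degree $0$ to the other simple roots.
The spaces $V=\g_1=\bigoplus\uu_\alpha$ and
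$V_-=\g_{-1}=\bigoplus\uu_{-\alpha}$ are dual under the Killing form.
They generate $\uu =\bigoplus_{j>0}\g_j$ and
$\uu_-=\bigoplus_{j<0}\g_j$, and together they generate $\g$.

\vskip .2 cm

We take $G$ to be the group of automorphisms of $\g$ which act
trivially on the restricted Dynkin diagram. For
$\g =\mathfrak{sl}_d(\R )$ it is $PGL_d(\R )$. A flag is a conjugate of
$\uu$. For positive structures $\uu_-$ is a flag, and we set $E_+=\uu$,
$E_-=\uu_-$, $U=\exp\uu$ and $U_-=\exp\uu_-$. The homomorphisms
$\pi :U\to V$ and $\pi_-:U_-\to V_-$ are the parts of degree $\pm 1$ of
the logarithm. Let $L$ be the stabilizer of $(E_+,E_-)$ and $L^{\circ}$
its identity component. We use the following facts about positive
structures from \cite{GW} (see also \cite{GLW}).

\begin{enumerate}
\item[(P1)] Each $\uu_\alpha$ is an irreducible $L^{\circ}$-module. It
contains a nonzero closed sharp convex invariant cone $c_\alpha$, which
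is unique up to sign. The group $L^{\circ}$ is transitive on the
interior $C$ of $\bigoplus c_\alpha$. Moreover
$[\uu_\alpha ,\uu_\alpha ]=0$. Hence the kernel of the component
$\pi_\alpha$ of $\pi$ is the unipotent radical attached to
$\Theta\setminus\{\alpha\}$, and it is normalized by
$\exp\uu_{-\alpha}$.

\item[(P2)] The semigroup $U^{\geq 0}$ generated by the sets
$\exp c_\alpha$ is the closure of its interior $U^{>0}$. We have
$U^{\geq 0}U^{>0}U^{\geq 0}\subset U^{>0}$. The set $D=U^{>0}E_-$ is a
connected component of the set of flags transverse to $E_+$ and $E_-$.

\item[(P3)] A tuple of flags is {\it positive} if it is $G$-equivalent
to $(E_+,E_-,u_1E_-,u_1u_2E_-,\ldots )$ with all $u_i\in U^{>0}$.
Positivity is invariant under cyclic permutations and reversal. Hence
it passes to subtuples.

\item[(P4)] The map $\kappa$, with $\kappa (\infty )=E_+$, is
equivariant under a homomorphism $SL_2(\R )\to G$.
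\end{enumerate}

A map from a subset of $\hat{\R}$ to $\B$ is {\it positive} if it sends
cyclically ordered tuples to positive tuples. Since $\pi$ is open,
$\pi (U^{>0})\subset C$. We fix $u_0\in U^{>0}$ with $\pi (u_0)=e$, and
we use the norm $\| a\| =\inf\{ t:-te\leq a\leq te\}$ on $V$.

\vskip .2 cm

Let $\iota\in L$ act by $(-1)^j$ on $\g_j$. The {\it reversal}
$u\mapsto\tilde{u}=\iota u^{-1}\iota$ is an anti-automorphism of $U$
which preserves $\pi$, $U^{\geq 0}$ and $U^{>0}$. If a path $v$ in $U$
has increments $v[x,y]=v(x)^{-1}v(y)$ in $U^{\geq 0}$ for $x<y$, then
so does $x\mapsto\iota v(-x)\iota$. We use this to transfer statements
from $+\infty$ to $-\infty$.

\begin{lemma}\label{basic}
{\rm (a)} The map $\pi$ is proper on $U^{\geq 0}$. For $u\in U^{\geq 0}$
with $\|\pi (u)\|\leq 1$ we have $u=1+\pi (u)+O(\|\pi (u)\|^2)$ in
$End(\g )$.

{\rm (b)} The group $L^+$ acts properly on $C$.

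{\rm (c)} Let $\ell_n\in L^{\circ}$. Then $\ell_ne\to\infty$ if and
only if $\ell_n\to 0$ on $V_-$. In this case
$\ell_ny\ell_n^{-1}\to 1$ for all $y\in U_-$.
\end{lemma}

\begin{proof}
Write $u=\prod\exp X_j$ with $X_j\in\overline{C}$, so that
$\pi (u)=\sum X_j$. Because the cone is sharp, the sum $s$ of the
operator norms of the $X_j$ is at most a constant times $\|\pi (u)\|$.
Expanding the product gives $|u-1-\pi (u)|\leq e^s-1-s$, where $e^s$
is the exponential. This proves (a).

The norm of $\ell\in L^+$ on $V$ is $\|\ell e\|$. The action of $\ell$
on $V_-$ is dual to that of $\ell^{-1}$ on $V$, and $\ell e\geq Re$ is
equivalent to $\|\ell^{-1}e\|\leq 1/R$. Now (b) holds because $V$ and
$V_-$ generate $\g$, and (c) holds because $V_-$ generates $\uu_-$.
\end{proof}

A {\it chart} for a positive tuple $(F,F_1,\ldots ,F_n)$, $n\geq 2$, is
an element $g\in G$ such that $gF=E_+$ and $gF_i=v_iE_-$, where
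$v_i\in U$ and $v_i^{-1}v_j\in U^{>0}$ for $i<j$.

\begin{lemma}\label{charts}
{\rm (a)} The charts for a positive tuple form one coset of $UL^+$. In
particular, a chart for $(F,F_i,F_j)$ with $i<j$ is a chart for the
whole tuple.

{\rm (b)} If tuples converge to a positive tuple with chart $g$, then
they are eventually positive and have charts which converge to $g$.
\end{lemma}

\begin{proof}
Two charts differ by $u\ell$ with $u\in U$ and $\ell\in L$. The element
$\ell$ sends each $c_\alpha$ to $\pm c_\alpha$, and it sends a point of
$C$ into $C$. Thus $\ell\in L^+$. Conversely $UL^+$ sends charts to
charts. For (b), choose $g_n\to g$ which send the first flags to $E_+$,
and use that $U^{>0}$ is open.
\end{proof}

Therefore a positive map has a chart at each point $p$ of its domain.
This defines $v_p$ and $h_p=\pi\circ v_p$ on the rest of the domain,
which is linearly ordered starting from $p$. The map $h_p$ is unique up
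to translations and $L^+$.

\begin{lemma}\label{uniform}
If positive circles $\xi_n$ converge pointwise on a dense set $S$ to a
positive circle $\xi$, then they converge uniformly.
\end{lemma}

\begin{proof}
Take convergent charts at a point $p\in S$. If $a\leq x\leq b$ with
$a,b\in S\setminus\{ p\}$, then $v_n(x)=v_n(a)v_n[a,x]$ and
$\pi (v_n[a,x])\leq h_n[a,b]\to h[a,b]$. Since $h$ is continuous,
Lemma \ref{basic}(a) gives locally uniform convergence away from $p$.
Repeat this with a second point of $S$.
\end{proof}

\section{The cross-ratio and the abelianization}

For a flag $F\subset\g$, let $\hat{F}$ be a nonzero vector in its top
exterior power. The Killing form induces a $G$-invariant symmetric
pairing of such vectors, and $\langle\hat{F},\hat{F}'\rangle\neq 0$ if
and only if $F$ and $F'$ are transverse. The {\it cross-ratio} is
\begin{equation}\label{cr}
b(F_1,F_2,F_3,F_4)=\left|
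\frac{\langle\hat{F}_1,\hat{F}_3\rangle\langle\hat{F}_2,\hat{F}_4\rangle}
{\langle\hat{F}_1,\hat{F}_4\rangle\langle\hat{F}_2,\hat{F}_3\rangle}
\right| .
\end{equation}
On $\hat{\R}$ it is the square of the usual one. For $u\in U$ put
$\Delta (u)=|\langle\hat{E}_-,u\hat{E}_-\rangle |$. Then
$\Delta (u)=\Delta (u^{-1})=\Delta (\tilde{u})$. Since $U$ fixes
$\hat{E}_+$,
\begin{equation}\label{crD}
b(v_1E_-,v_2E_-,v_3E_-,E_+)=\Delta (v_1^{-1}v_3)/\Delta (v_2^{-1}v_3).
\end{equation}
By (P2), an element $u\in U^{\geq 0}$ lies in $U^{>0}$ if and only if
$\Delta (u)\neq 0$.

\vskip .2 cm

We also view $D$ from its other end. By (P3) there is $\sigma\in G$
which exchanges $E_+$ and $E_-$ and sends some point of $D$ into $D$.
Then $\sigma D=D$. We transport $U^{\geq 0}$, $U^{>0}$ and $C$ by
$\sigma$ to get $U_-^{\geq 0}$, $U_-^{>0}$ and a cone $C_-\subset V_-$
whose closure has factors $c_{-\alpha}\subset\uu_{-\alpha}$. They have
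the same properties, and $D=U_-^{>0}E_+$. Thus
$$wE_-=w^*E_+$$
defines an $L^{\circ}$-equivariant diffeomorphism $w\mapsto w^*$ from
$U^{>0}$ to $U_-^{>0}$.

\begin{lemma}\label{deriv}
For $X\in V$ and $Y\in V_-$, let $\beta (X,Y)$ be the trace of
$ad[X,Y]$ on $\uu$. Then for $w\in U^{>0}$,
$$\frac{d}{dt}\Big|_{t=0}\log\Delta (\exp (tX)w)=\beta (X,\pi_-(w^*)).$$
The pairing $\beta$ is $L^{\circ}$-invariant and nondegenerate, and the
cones $\overline{C}$ and $\overline{C}_-$ are dual under it.
\end{lemma}

\begin{proof}
The vector $w\hat{E}_-$ is proportional to $w^*\hat{E}_+$, and $U_-$
fixes $\hat{E}_-$. So the derivative equals
$\langle\hat{E}_-,Xw^*\hat{E}_+\rangle /\langle\hat{E}_-,\hat{E}_+\rangle$.
The pairing with $\hat{E}_-$ only sees the component which has the
degree of $\hat{E}_+$. With $Y=\pi_-(w^*)$, this component of
$Xw^*\hat{E}_+$ is $XY\hat{E}_+=[X,Y]\hat{E}_+=\beta (X,Y)\hat{E}_+$.

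The invariance of $\beta$ is clear, and $[\uu_\alpha ,\uu_{-\alpha'}]=0$
for $\alpha\neq\alpha'$. The sum of the roots of $\uu$ is positive on
the coroot of each $\alpha\in\Theta$. Hence $\beta$ is nonzero on
$\uu_\alpha\times\uu_{-\alpha}$, and it is nondegenerate there by
irreducibility. By (P1) the dual cone of $c_\alpha$ is
$\pm c_{-\alpha}$. If the sign were negative, then for
$0\neq X\in c_\alpha$ the function $\Delta (\exp (tX)w)$ would be a
positive and strictly decreasing polynomial on $[0,\infty )$. This is
impossible.
\end{proof}

Let $u\in U^{\geq 0}$ and $w\in U^{>0}$. By writing $u$ as a product of
exponentials, we join $w$ to $uw$ by a piecewise smooth path $w_t$,
$0\leq t\leq 1$, in $U^{>0}$ with
\begin{equation}\label{path}
\dot{w}_t=X_tw_t,\qquad X_t\in\overline{C},\qquad\int_0^1X_t\,dt=\pi (u).
\end{equation}
Put $Y_t=\pi_-(w_t^*)$ and $f(t)=\log\Delta (w_t)$. Then
$f'=\beta (X_t,Y_t)\geq 0$. In particular
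$$R(u,w):=\Delta (uw)/\Delta (w)\geq 1.$$

\begin{lemma}\label{ineq1}
There is $c>0$ such that for all $u\in U^{\geq 0}$ and $w\in U^{>0}$,
$$\beta (\pi (u),\pi_-(w^*))\leq R(u,w)^c\log R(u,w).$$
\end{lemma}

\begin{proof}
We claim that $\dot{Y}_t\geq -cf'(t)Y_t$ along the path (\ref{path}).
At a given time this claim is invariant under $L^{\circ}$. So we may
assume that $Y_t$ equals a fixed point $Y\in C_-$. By Lemma
\ref{basic}(a), $w_t^*$ then lies in a fixed compact subset of $U_-$.
The vector $\dot{Y}_t$ is the derivative of $\pi_-$ along the vector
field which $X_t$ induces on the open set $U_-E_+$ of $\B$. It is a
smooth function of $(X_t,w_t^*)\in V\times U_-$ which is linear in
$X_t$. Hence its norm is at most a constant times $\| X_t\|$. Also
$\| X_t\|$ is at most a constant times $\beta (X_t,Y)=f'(t)$, because
$Y$ is interior to the dual cone. This proves the claim.

It follows that $\exp (cf(t))Y_t$ is nondecreasing, so
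$Y_t\geq R^{-c}Y_0$ with $R=R(u,w)$. Therefore
$$\log R=\int_0^1\beta (X_t,Y_t)\,dt\geq R^{-c}\beta (\pi (u),Y_0).
\qedhere$$
\end{proof}

\noindent {\it Proof of Theorem D.} Let $z_\epsilon\in U^{>0}$ be the
conjugate of $u_0$ by the element of $L^{\circ}$ which acts by
$\epsilon^j$ on $\g_j$. It is a polynomial in $\epsilon$ whose value at
$0$ is $1$. For $w\in U^{\geq 0}$, the polynomial
$\langle\hat{E}_-,wz_\epsilon\hat{E}_-\rangle$ does not vanish for
$\epsilon >0$. Let $k(w)$ be its order of vanishing at $\epsilon =0$.
Then $k(w)=0$ if and only if $w\in U^{>0}$. Since $R\geq 1$, we have
$k(uw)\leq k(w)$ for $u\in U^{\geq 0}$.

Suppose that $\pi (u)\in C$ and $k(uw)=k(w)$. Then $R(u,wz_\epsilon )$
is bounded as $\epsilon\to 0$. Since $\pi (u)$ is interior to the cone,
Lemma \ref{ineq1} shows that $\pi_-((wz_\epsilon )^*)$ is bounded. By
Lemma \ref{basic}(a), $(wz_\epsilon )^*$ has a limit point $y\in U_-$.
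Then $wE_-=yE_+$ is transverse to $E_-$, so $k(w)=0$.

Thus each left multiplication by one of the $u_i$ lowers $k$ until it
reaches $0$. We take $N=k(1)$. $\Box$

\vskip .2 cm

The next lemma isolates one root at a time.

\begin{lemma}\label{oneroot}
For $w\in U^{>0}$ and $\alpha\in\Theta$, the set
$$\Y_\alpha (w)=\{ Y\in\uu_{-\alpha}:\ \exp (-tY)w^*\in U_-^{>0}
\mbox{ for all }t\in [0,1]\}$$
depends only on $\pi_\alpha (w)$. Consequently there is $e_-\in C_-$
such that $\pi_-(w^*)\geq e_-$ whenever $\pi (w)=e$.
\end{lemma}

\begin{proof}
The path $\exp (-tY)w^*E_+$ starts in $D$ and is transverse to $E_-$.
By (P2) it stays in $D$ if and only if it stays transverse to $E_+$.
This means that $wE_-$ is transverse to $\exp (tY)E_+$ for all
$t\in [0,1]$. By (P1) the kernel of $\pi_\alpha$ fixes each flag
$\exp (tY)E_+$. So the condition does not change when $w$ is multiplied
on the left by an element of this kernel.

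The set $\Y_\alpha (u_0)$ is a neighborhood of $0$. Choose in it an
interior point $e_{-\alpha}$ of $c_{-\alpha}$. If $\pi (w)=e$ then
$\exp (-e_{-\alpha})w^*\in U_-^{>0}$ for each $\alpha$. We apply $\pi_-$
and take $e_-=\sum e_{-\alpha}$.
\end{proof}

\begin{lemma}\label{ineq2}
There is $c>0$ such that $\pi (uw)\leq R(u,w)^c\,\pi (w)$ for all
$u\in U^{\geq 0}$ and $w\in U^{>0}$.
\end{lemma}

\begin{proof}
We claim that $X_t\leq cf'(t)\pi (w_t)$ along the path (\ref{path}). By
invariance under $L^{\circ}$ we may assume that $\pi (w_t)=e$. Then
Lemma \ref{oneroot} gives
$f'(t)\geq\beta (X_t,e_-)\geq\| X_t\| /c$, which is the claim. Hence
$\exp (-cf(t))\pi (w_t)$ is nonincreasing.
\end{proof}

\begin{lemma}\label{diverge}
Let $v_n\in U$ satisfy $v_n^{-1}v_{n+1}\in U^{\geq 0}$. Then
$v_nE_-\to E_+$ if and only if $\pi (v_n)\to\infty$.
\end{lemma}

\begin{proof}
A left translation by an element of $U$ changes neither condition. So
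we assume that all $v_n\in U^{>0}$, and we put $y_n=v_n^*$. The first
condition says that $y_n\to 1$.

Assume that $y_n\to 1$. Choose $\ell_n\in L^{\circ}$ with
$\ell_ne=\pi (v_n)$. Lemma \ref{oneroot} gives
$\ell_ne_-\leq\pi_-(y_n)\to 0$. Thus $\ell_n\to 0$ on $V_-$, and
$\pi (v_n)\to\infty$ by Lemma \ref{basic}(c).

Now assume that $\pi (v_n)\to\infty$. For $w,u\in U^{>0}$, the tuple
$(E_-,E_+,wuE_-,wE_-)$ is positive by (P3). The element $\sigma^{-1}$ is
a chart for its first three flags, and hence for all four. This means
that $w^*\in (wu)^*U_-^{>0}$. By continuity we get
$y_n\in y_mU_-^{\geq 0}$ for $m\geq n$. So $\pi_-(y_n)$ is
nonincreasing and the sequence $y_n$ is bounded. Let $y\in U_-^{\geq 0}$
be one of its limit points. Then $y_n\in yU_-^{\geq 0}$ for all $n$.

Suppose that $y\neq 1$. Then $y\in\exp (Y)U_-^{\geq 0}$ for some
$\alpha$ and some $0\neq Y\in c_{-\alpha}$. Define $w_n\in U^{>0}$ by
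$w_n^*=y_nz_n$, where $z_n\in U_-^{>0}$ is so close to $1$ that still
$\pi (w_n)\to\infty$. By (P2) we have $Y\in\Y_\alpha (w_n)$. Choose
$\ell_n\in L^{\circ}$ with $\ell_ne=\pi (w_n)$. By Lemma \ref{oneroot},
$Y\in\Y_\alpha (\ell_nu_0\ell_n^{-1})$, so
$$\exp (-Y)\,\ell_nu_0^*\ell_n^{-1}\in U_-^{>0}.$$
Lemma \ref{basic}(c) gives $\exp (-Y)\in U_-^{\geq 0}$ in the limit.
This contradicts the sharpness of $c_{-\alpha}$. Therefore $y_n\to 1$.
\end{proof}

\section{Positive circles and cone curves}

A {\it lift} of a cone curve $h$ is a map $v:\R\to U$ with increments
in $U^{\geq 0}$ such that $\pi (v[x,y])=h[x,y]$. By Lemma
\ref{basic}(a) a lift is continuous, and a lift which is given on a
dense subset of $\R$ extends to all of $\R$.

\begin{lemma}\label{lift}
Each cone curve has a unique lift with $v(0)=1$.
\end{lemma}

\begin{proof}
Define $v_n$ on $2^{-n}\Z$ by $v_n(0)=1$ and
$v_n[x,y]=\prod_\alpha\exp h_\alpha [x,y]$ for consecutive points $x,y$.
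At each dyadic rational the sequence $v_n$ is bounded. A diagonal
subsequence converges to a lift on the dyadic rationals.

Let $v,v'$ be two lifts, and divide an interval $J$ into intervals
$J_i$. Then $v[J]=\prod v[J_i]$ and $v'[J]=\prod v'[J_i]$, and all
partial products are bounded. If we replace the factors one at a time,
Lemma \ref{basic}(a) shows that $|v[J]-v'[J]|$ is at most a constant
times $\sum\| h[J_i]\|^2$. The sum $\sum\| h[J_i]\|$ is bounded because
the cone is sharp, and its largest term tends to $0$ with the mesh.
Hence $v[J]=v'[J]$.
\end{proof}

\noindent {\it Proof of the first part of Theorem A.} Let $\xi$ be a
positive circle and take a chart at $\infty$. Then $h$ is continuous
and has increments in $C$. It is a cone curve by Lemma \ref{diverge}
and reversal. The map $v$ is a lift of $h$. By Lemmas \ref{charts} and
\ref{lift}, two positive circles are $G$-equivalent if and only if
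their cone curves agree up to translations and $L^+$.

Conversely, let $h$ be a cone curve and let $v$ be its lift with
$v(0)=1$. Define $\xi_h(x)=v(x)E_-$ and $\xi_h(\infty )=E_+$. If we cut
$[x,y]$ into $N$ subintervals, Theorem D gives $v[x,y]\in U^{>0}$. Thus
$\xi_h$ is positive. It is continuous on $\R$, and it is continuous at
$\infty$ by Lemma \ref{diverge} and reversal. Its cone curve is $h$.
$\Box$

\vskip .2 cm

A cone curve is {\it normalized} if $h(0)=0$ and $h(1)=e$. By (P1)
every cone curve is equivalent to a normalized one.

\begin{lemma}\label{conv}
If normalized cone curves $h_n$ converge on a dense set to a normalized
cone curve $h$, then $\xi_{h_n}\to\xi_h$ uniformly. Conversely, if
positive circles converge uniformly to a positive circle, then their
normalized cone curves can be chosen to converge locally uniformly.
\end{lemma}

\begin{proof}
We may assume that the dense set is countable and contains $0$. The
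lifts $v_n$ are bounded at each of its points, and every subsequential
limit is a lift of $h$. Now apply Lemmas \ref{lift} and \ref{uniform}.
The converse follows from Lemma \ref{charts}(b).
\end{proof}

\section{Quasisymmetric circles and cone curves}

\begin{lemma}\label{compact}
Let $h_n$ be normalized cone curves and let $M\geq 1$. Assume that for
all dyadic rationals $x$ and $t>0$, the curve $h_n$ satisfies
(\ref{qs}) when $n$ is large. Then a subsequence converges on the dyadic
rationals to an $M$-quasisymmetric normalized cone curve.
\end{lemma}

\begin{proof}
Let $\theta =M/(M+1)$. If (\ref{qs}) holds for the two halves of an
interval $J$, then each half $J'$ satisfies
\begin{equation}\label{half}
(1-\theta )h[J]\leq h[J']\leq\theta h[J].
\end{equation}
Hence an interval $J$ which is obtained from $[j,j+1]$ by $k$
bisections satisfies, for large $n$,
$$(1-\theta )^kM^{-|j|}e\leq h_n[J]\leq\theta^kM^{|j|}e.$$
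A diagonal subsequence converges on the dyadic rationals. By these
bounds the limit extends to a continuous map $h$ with increments in
$C$. It satisfies (\ref{qs}) by continuity. By (\ref{half}), both
$h[0,2^k]$ and $h[-2^k,0]$ tend to $\infty$.
\end{proof}

Condition (4) below is the compactness property which Beurling and
Ahlfors \cite{BA} found for maps of the line.

\begin{proposition}\label{equiv}
For a positive circle $\xi$ the following are equivalent.
\begin{enumerate}
\item[(1)] The circle $\xi$ is quasisymmetric.
\item[(2)] There is $M$ such that the cone curve of $\xi\gamma$ is
$M$-quasisymmetric for every $\gamma\in PSL_2(\R )$.
\item[(3)] The cone curve $h$ of $\xi$ is quasisymmetric.
\item[(4)] For every sequence $\gamma_n\in PSL_2(\R )$ there are
$g_n\in G$ such that a subsequence of $g_n\xi\gamma_n$ converges
uniformly to a positive circle.
\end{enumerate}
\end{proposition}

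\begin{proof}
Assume (1), with the bound $B$ for the cross-ratio. In a chart for
$\xi\gamma$ at $\infty$, let $u=v[x-t,x]$ and $w=v[x,x+t]$. We apply
(\ref{crD}) to the harmonic quadruples $(x\mp t,x,x\pm t,\infty )$ and
get $\Delta (uw)\leq B\Delta (w)$ and $\Delta (uw)\leq B\Delta (u)$.
That is, $R(u,w)\leq B$ and $R(\tilde{w},\tilde{u})\leq B$. Lemma
\ref{ineq2} gives (2) with $M=B^c$. Clearly (2) implies (3).

Assume (3). Write $\gamma_n=a_nk_n$, where $a_n$ is affine and $k_n$
fixes $i\in\H$, and pass to a subsequence on which $k_n$ converges. The
cone curves $h\circ a_n$ are quasisymmetric with one constant. Lemmas
\ref{compact} and \ref{conv} applied to their normalizations give (4).

Assume (4). Every harmonic quadruple is the image of
$(\mp 1,0,\pm 1,\infty )$ under $PSL_2(\R )$. The cross-ratio is
$G$-invariant, and it is continuous on transverse quadruples. So it
cannot tend to infinity on the images of a sequence of harmonic
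quadruples. This is (1).
\end{proof}

\noindent {\it Proof of the second part of Theorem A.} The
quasisymmetric case is contained in Proposition \ref{equiv}.

Let $\xi$ be symmetric. Then it has property (4), so $h$ is
quasisymmetric. If affine maps $a_n$ tend to $\infty$, then by Lemma
\ref{conv} normalizations of $h\circ a_n$ converge to $x\mapsto xe$.
Therefore $h$ is symmetric.

Let $h$ be symmetric, and let $\gamma_n=a_nk_n\to\infty$ as above. It
is enough to treat a subsequence, so let $k_n\to k$. Since
$a_n\to\infty$, normalizations of $h\circ a_n$ subconverge to a
$1$-quasisymmetric curve, which must be $x\mapsto xe$. So translates of
$\xi\gamma_n$ converge to $\kappa k$. By (P4) this is a $G$-translate of
$\kappa$. $\Box$

\vskip .2 cm

We say that $\xi_n\to\xi$ in $T(G)$ if the following holds for every
sequence $\gamma_n\in PSL_2(\R )$. Each subsequence has a further
subsequence along which suitable $G$-translates of $\xi_n\gamma_n$ and
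of $\xi\gamma_n$ converge uniformly to the same positive circle.

\vskip .2 cm

\noindent {\it Proof of Theorem B.} Here $V=\R^r$, the cone $C$ is the
positive orthant, and $L^+$ acts as the group of positive diagonal
matrices. We take $e=(1,\ldots ,1)$. Each cone curve has a unique
normalization, which is an $r$-tuple of increasing homeomorphisms of
$\R$ fixing $0$ and $1$. It is quasisymmetric or symmetric if and only
if each component is. The bijections follow from Theorem A, applied to
$G$ and to $PGL_2(\R )$.

In the definition of convergence it is enough to use affine
$\gamma_n$, by the decomposition $\gamma_n=a_nk_n$. The normalizations
of $h\circ\gamma_n$ always subconverge to a cone curve. By Lemma
\ref{conv}, $\xi_n\to\xi$ means that the normalizations of
$h_n\circ\gamma_n$ and $h\circ\gamma_n$ have the same limits along all
subsequences on which the latter converge. This is a condition on each
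component separately. For the component $\alpha$ it says that the maps
$h_{n,\alpha}\circ h_\alpha^{-1}$, normalized on an arbitrary sequence
of intervals, converge to the identity. Equivalently, their constants
of quasisymmetry tend to $1$, which is the convergence in $T(\H )$.
$\Box$

\section{The Farey tesselation and fans}

The group $PSL_2(\Z )$ acts simply transitively on the corners of $\F$.
If $A\in PSL_2(\Z )$ sends $(\infty ,0,1)$ to $(p,p_m,p_{m+1})$, then
$A(n)=p_{m+n}$. Thus (\ref{fan}) is the inequality (\ref{qs}) for
$h_p\circ A$ at $x=0$ and $t=k$.

\vskip .2 cm

Let $K\subset U^{>0}$ be compact. We denote by $\X (K,M)$ the set of
positive maps $\hat{\Q}\to\B$ which have all their shapes in $K$ and
satisfy (\ref{fan}). It is invariant under $G$ and under $PSL_2(\Z )$.

\begin{lemma}\label{Xcompact}
After translations by elements of $G$, every sequence
$\xi_n\in\X (K,M)$ has a subsequence which converges pointwise to an
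element of $\X (K,M)$.
\end{lemma}

\begin{proof}
Since $K$ is compact, we can arrange that the images of $(\infty ,0,1)$
converge to a positive triple. Suppose that the images of the vertices
of a finite Farey polygon converge to a positive tuple. Let $(p,x,y)$
be a triangle of the polygon and $(p,y,z)$ an adjacent triangle outside
of it, with $p,x,y,z$ in cyclic order. Take convergent charts at $p$.
Then $h_n[x,y]$ converges in $C$. By (\ref{fan}) with $k=1$, the vectors
$h_n[y,z]$ stay in a compact subset of $C$.

We have $v_n[y,z]\in\ell_nK\ell_n^{-1}$, where $\ell_n\in L^+$ and
$\ell_ne=h_n[y,z]$. The $\ell_n$ are bounded by Lemma \ref{basic}(b).
So $v_n[y,z]$ subconverges in $U^{>0}$, and the enlarged polygon
converges to a positive tuple. We exhaust $\F$ in this way and take a
diagonal subsequence. The conditions which define $\X (K,M)$ pass to
the limit by Lemma \ref{charts}(b).
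\end{proof}

\begin{lemma}\label{contract}
There is $\theta <1$ such that for all $\xi\in\X (K,M)$ and all
$p\in\hat{\Q}\setminus [0,1]$,
$$h_p[1/3,2/3]\leq\theta\, h_p[1/4,3/4].$$
\end{lemma}

\begin{proof}
Suppose that the inequality fails for $\xi_n$, $p=q_n$ and
$\theta =1-1/n$. By Lemma \ref{Xcompact} we may assume that
$\xi_n\to\xi\in\X (K,M)$. Take convergent charts at $1/2$. In these
charts the points come in the order
$$2/3,\ 3/4,\ 1,\ q_n,\ 0,\ 1/4,\ 1/3.$$
By Lemma \ref{basic}(a), $v_n[1,q_n]$ and $v_n[q_n,0]$ subconverge in
$U^{\geq 0}$. By (P2), $v_n[3/4,q_n]$ and $v_n[q_n,1/4]$ then converge
in $U^{>0}$. Using (P3), we see that the images of
$(q_n,1/4,1/3,2/3,3/4)$ converge to a positive tuple. In convergent
charts at $q_n$, the increments of $h_{q_n}$ over $[1/4,1/3]$,
$[1/3,2/3]$ and $[2/3,3/4]$ converge to points of $C$. Hence the
inequality holds for large $n$, a contradiction.
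\end{proof}

\begin{proposition}\label{extend}
Every $\xi\in\X (K,M)$ extends to a positive circle.
\end{proposition}

\begin{proof}
We show that the increasing map $h=h_\infty :\Q\to V$ has no jumps.

Let $p\in\hat{\Q}$. By (\ref{fan}) and (\ref{half}), both
$h_p[p_0,p_n]$ and $h_p[p_{-n},p_0]$ tend to $\infty$ as
$n\to +\infty$. By Lemma \ref{diverge} and reversal,
$\xi (p_n)\to\xi (p)$ as $n\to\pm\infty$. The points $p_n$ approach $p$
from both sides. Thus $h$ has no jump at a rational point, and it tends
to infinity at both ends of $\R$.

Let $x$ be irrational. The bounded Farey intervals which contain $x$
form a nested sequence, in which each interval is the left or the right
part of the preceding one. Since $x$ is irrational, the side changes
infinitely often. If an interval is $A[0,1]$ with $A\in PSL_2(\Z )$ and
the next two sides differ, then $x\in A[1/3,2/3]$. So we find intervals
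$I_n=A_n[0,1]$ around $x$ with $I_{n+1}\subset A_n[1/3,2/3]$. Lemma
\ref{contract} for $\xi A_n$ and $p=A_n^{-1}(\infty )$ gives
$h[I_{n+1}]\leq\theta h[I_n]$. Hence $h$ has no jump at $x$.

Therefore $h$ extends to a cone curve, and $v_\infty$ extends to a lift
of it. The first part of Theorem A finishes the proof.
\end{proof}

\noindent {\it Proof of the first part of Theorem C.} Let $\xi$ be a
quasisymmetric circle. Then (\ref{fan}) follows from property (2) of
Proposition \ref{equiv}. Property (4) for sequences in $PSL_2(\Z )$
shows that every sequence of shapes subconverges in $U^{>0}$.

Conversely, let $\xi\in\X (K,M)$, and extend it by Proposition
\ref{extend}. We verify property (4). The standard fundamental domain
of $PSL_2(\Z )$ lies within a bounded distance of the points
$2^ki\in\H$, $k\geq 0$. Hence every sequence in $PSL_2(\R )$ has the
form
\begin{equation}\label{siegel}
\gamma_n(x)=A_n(2^{k_n}\gamma_n'(x)),
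\end{equation}
where $A_n\in PSL_2(\Z )$, the $k_n$ are nonnegative integers and
$\gamma_n'$ is bounded. We pass to a subsequence on which $\gamma_n'$
converges and $k_n$ is constant or tends to infinity.

Assume that $k_n$ is constant. By Lemma \ref{Xcompact}, translates of
$\xi A_n$ subconverge on $\hat{\Q}$ to an element of $\X (K,M)$. The
limit is a positive circle by Proposition \ref{extend}, and the
convergence is uniform by Lemma \ref{uniform}.

Assume that $k_n\to\infty$. Let $h_n$ be a normalized cone curve of the
circle $x\mapsto\xi A_n(2^{k_n}x)$. By (\ref{fan}) it satisfies
(\ref{qs}) for all $x,t\in 2^{-k_n}\Z$ with $t>0$. Lemmas \ref{compact}
and \ref{conv} show that translates of these circles subconverge
uniformly to a positive circle. $\Box$

\vskip .2 cm

\noindent {\it Proof of the second part of Theorem C.} The triples
$(p,m,k)$ correspond bijectively to the maps $x\mapsto A(kx)$ with
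$A\in PSL_2(\Z )$. The point $A(ki)$ projects to height $k$ in the cusp
of the modular surface. So only finitely many of these maps lie in a
given compact subset of $PSL_2(\R )$. The corner $(\infty ,0,1)$ of
$\kappa$ has the single shape $\exp (e)$, and the cone curve of $\kappa$
is linear. Thus the two conditions are necessary.

Assume the two conditions. They allow only finitely many exceptions, so
$\xi$ lies in some $\X (K,M)$. Let $\gamma_n\to\infty$ be written as in
(\ref{siegel}). By (P4) it is enough to show that the limits found
above are translates of $\kappa$.

Let $k_n\to\infty$. The inequality (\ref{qs}) for $h_n$ at fixed dyadic
$x,t$ is (\ref{fan}) with $k=2^{k_n}t\to\infty$. So the limit of $h_n$
is $1$-quasisymmetric, and the limit circle is $\kappa$.

Let $k_n$ be constant. Then $A_n\to\infty$, and the limit of the
translates of $\xi A_n$ lies in $\X (\{\exp e\} ,1)$. For a map in this
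set, $v_p[p_n,p_{n+1}]=\exp w_n(p)$ does not depend on $n$. Hence the
image of a triangle determines the images of its neighbors, and the set
is a single $G$-orbit. It contains $\kappa$ by (P4). $\Box$

\section{Decorated flags and lambda lengths}

In this section $G=PGL_d(\R )$ and $\B$ is the manifold of full flags
in $\R^d$. The semigroup $U^{\geq 0}$ consists of the upper
unitriangular matrices with nonnegative minors, and $\pi (u)$ is the
vector of the entries $u_{i,i+1}$.

\vskip .2 cm

\noindent {\it Proof of Theorem E.} The triple ratios give a
homeomorphism from positive triples modulo $G$ onto an open orthant
\cite{FG}. So the shapes lie in a compact subset of $U^{>0}$ if and
only if the triple ratios are bounded away from $0$ and $\infty$.

After changes of signs, the basis $f^p$ defines a chart at $p$. In this
chart the entry $(i,i+1)$ of $v_p[x,y]$ is $W^i(p,x,y)$. This is the
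formula of Goncharov and Shen for the partial potentials
\cite[Section 3]{GoS}. The order on $V=\R^{d-1}$ is the coordinatewise
one. Hence the first statement is Theorem C.

If the lambda lengths are bounded away from $0$ and $\infty$, then so
are the triple ratios and the numbers (\ref{W}). The sums in
(\ref{fan}) have the same number of terms, so (\ref{fan}) holds. $\Box$

\begin{remark}
The constant in (\ref{fan}) does not control the shapes. Let $d=3$ and
$s>0$, and color the triangles of $\F$ alternately black and white. On
the black triangles put $\lambda_{1,1,1}=1$ and
$$\lambda_{2,1,0}=\lambda_{0,2,1}=\lambda_{1,0,2}=s,\qquad
\lambda_{1,2,0}=\lambda_{0,1,2}=\lambda_{2,0,1}=1/s.$$
On the white triangles exchange $s$ and $1/s$. Then $W^1=s^3+s^{-3}$
and $W^2=1$ at all corners. So (\ref{fan}) holds with $M=1$, while the
triple ratios are $s^{\pm 6}$.
\end{remark}

We finish by comparing the notions of quasisymmetry. For flags $F,F'$,
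let $(F|F')$ be the absolute value of a linear form which defines the
hyperplane of $F'$, evaluated on a vector which spans the line of $F$.
Up to sign and the order of the arguments, Labourie's cross-ratio
\cite{La} is
$$b_1(F_1,F_2,F_3,F_4)=\frac{(F_1|F_3)(F_2|F_4)}{(F_1|F_4)(F_2|F_3)}.$$

\begin{proposition}\label{three}
A positive circle $\xi$ in the flags of $\R^d$ is quasisymmetric if and
only if any one of the following holds on the images of harmonic
quadruples $(x,y,z,p)$.
\begin{enumerate}
\item[(a)] The ratios of the components of $h_p(z)-h_p(y)$ and
$h_p(y)-h_p(x)$, which are the invariants of \cite{RS} up to sign, are
bounded away from $0$ and $\infty$.
\item[(b)] The edge and triangle invariants of \cite{FG} are bounded
away from $0$ and $\infty$.
\item[(c)] The cross-ratio $b_1$ is bounded above.
\end{enumerate}
\end{proposition}

\begin{proof}
All three conditions follow from property (4) of Proposition
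\ref{equiv}. Condition (a) is property (2). The invariants in (b) are
global coordinates on positive quadruples modulo $G$, so (b) implies
that $b$ is bounded.

Assume (c), with the bound $B$, and take a chart at $\infty$. For an
interval $J$, let $P(J)$ and $\tilde{P}(J)$ be the entries $(1,d)$ of
$v[J]$ and of its reversal. Both increase with $J$. With the vectors
and forms given by $v$, we have $(\xi (z)|\xi (x))=P([x,z])$ and
$(\xi (x)|\xi (z))=\tilde{P}([x,z])$ for $x<z$. The pairings with
$\xi (\infty )$ equal $1$. Let $y$ be the midpoint of $x$ and $z$, taken
in either order. The quadruples $(x,y,z,\infty )$ and $(z,\infty ,x,y)$
are harmonic, and they give
\begin{equation}\label{doubling}
P(J)\leq BP(J'),\qquad\tilde{P}(J)\leq B\tilde{P}(J')
\end{equation}
whenever $J'$ is a half of $J$. We show by induction on $d$ that
(\ref{doubling}) makes all components $h_1,\ldots ,h_{d-1}$
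quasisymmetric.

Let $u=v[x-t,x]$ and $w=v[x,x+t]$. Entries and $2\times 2$ minors are
nonnegative, so
$$u_{1,2}w_{2,d}\leq (uw)_{1,d}\leq Bw_{1,d}\leq Bw_{1,2}w_{2,d}.$$
Thus $u_{1,2}\leq Bw_{1,2}$. The same argument for
$\tilde{w}\tilde{u}$ gives $w_{1,2}\leq Bu_{1,2}$. So $h_1$ is
$B$-quasisymmetric, and symmetrically so is $h_{d-1}$. This settles
$d\leq 3$.

For $d\geq 4$ let $P'(J)$ be the entry $(2,d-1)$ of $v[J]$. Let $J'$ be
a half of $J$, and let $J_-,J_+$ be the two intervals adjacent to $J$
which have the same length as $J$. Then $J'$ contains an interval
obtained from $J_-\cup J\cup J_+$ by four bisections. Therefore
\begin{align*}
h_1[J_-]\,P'(J)\,h_{d-1}[J_+]&\leq P(J_-\cup J\cup J_+)\leq B^4P(J')\\
&\leq B^4h_1[J']\,P'(J')\,h_{d-1}[J'].
\end{align*}
It follows that $P'(J)\leq B^6P'(J')$, and the same holds for the
reversal. Hence the central $(d-2)\times (d-2)$ block of $v$ satisfies
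(\ref{doubling}) with the constant $B^6$. By induction $h$ is
quasisymmetric, and Theorem A shows that $\xi$ is quasisymmetric.
\end{proof}

\end{document}
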